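\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{A Reduction from OR to Testing Monotonicity on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotonicity tester looks at a few values of a function $f\colon[n]\to[r]$ and has to decide whether $f$ is monotone or far from every monotone function.
Belovs (RANDOM'18) proved that an adaptive two-sided $1/2$-tester needs $\Omega(k)$ queries when $n=2^k$ and $r=k^{3k}$.
\begin{itemize}
\item We give a simpler proof of this theorem.  It is a direct reduction from the OR of $\lfloor k/2\rfloor$ bits, in which every query of the tester is answered by reading at most one bit.
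\item The proof only needs $r=4^k$.  This raises the lower bound in terms of $r$ from $\Omega\bigl(\frac{\log r}{\log\log r}\bigr)$ to the optimal $\Omega(\log r)$.
\end{itemize}
The same reduction applies to small values of the proximity parameter and to hypergrids.
\end{abstract}

\section{Introduction}

Checking whether an array is sorted is one of the basic problems of property testing~\cite{RS,GGR}.
A function $f$ from a finite poset $D$ to the integers is \emph{monotone} if $f(x)\le f(x')$ whenever $x\le x'$.
It is \emph{$\eps$-far} from monotone if it cannot be made monotone by changing fewer than $\eps|D|$ values.
An \emph{$\eps$-tester} is a randomised algorithm that queries values of $f$, accepts every monotone function with probability at least $2/3$, and rejects every $\eps$-far function with probability at least $2/3$.
Thus, it may err on both sides.  Unless stated otherwise, it is also \emph{adaptive}: a query may depend on the earlier answers.
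We are mostly concerned with functions $f\colon[n]\to[r]$ on the \emph{line}, and briefly with functions on the \emph{hypergrid} $[n]^d$, ordered coordinate-wise.

\paragraph{Prior work.}
On the side of algorithms, the line can be tested with $O(\eps^{-1}\log n)$ queries, as shown by Erg\"un et al.~\cite{EKKRV}.  Belovs~\cite{Bel} refined this to $O(\eps^{-1}\log(\eps n))$ for $\eps n\ge2$, and Pallavoor et al.~\cite{PRV} gave a tester with $O(\eps^{-1}\log r)$ queries.

As for lower bounds with constant $\eps$, Erg\"un et al.\ proved $\Omega(\log n)$ for testers that only compare values.
Fischer~\cite{Fis} removed this restriction, and Chakrabarty and Seshadhri~\cite{CS} extended the result to hypergrids.  Both papers use Ramsey theory, and so need an enormous range.
Blais et al.~\cite{BRY} obtained $\Omega(\log\min\{n,r\})$ from communication complexity, but only for non-adaptive testers.

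The work closest to ours is that of Belovs~\cite{Bel}, whose main theorem is an adaptive $\Omega(k)$ lower bound for $1/2$-testing functions $[2^k]\to[k^{3k}]$.
His construction was later carried over to convexity~\cite{BBB}.
In terms of the range, it gives $\Omega(\log r/\log\log r)$.  To our knowledge, this has remained the best bound; see, e.g., the recent paper~\cite{CMV}.

\paragraph{Our results.}
We give a short self-contained proof of the following statement.

\begin{thm}
\label{thm:main}
Let $k\ge2$ and $r\ge4^k$.  An adaptive two-sided $1/2$-tester for monotonicity of functions $f\colon[2^k]\to[r]$ must make at least $\frac13\lfloor k/2\rfloor$ queries.
\end{thm}

Since $k^{3k}\ge4^k$ for $k\ge 2$, this contains the main theorem of~\cite{Bel}, with the same domain and the same proximity parameter.  The proof is in Section~\ref{sec:main}.

Let us explain where the simplification comes from.
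In~\cite{Bel}, each prefix $s$ of the argument $x$ has an independent random label $a_s$.  The corresponding digit of $f(x)$, in base $k^3$, is $a_s$ plus the next bit of $x$.  In the negative instances, this bit is flipped on one hidden level.
Such a digit has two jobs: it orders the values, and it masks the flip.
The first job requires addition over the integers, and then the mask fails when the digit is extreme.
For this reason, the proof takes a large base, splits the leaves of a decision tree into good and bad ones, and bounds the probability of the bad ones.  It then compares the two distributions on the good leaves, using an induction and a graph-theoretic lemma.

We give the two jobs to two different digits.
The ordering digit is copied from $x$.  The masking digit can then be computed modulo $4$, which makes it a perfect one-time pad.
As a result, the answers to the tester can be simulated \emph{exactly}, at the cost of asking about one level per query.
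The whole analysis of leaves is replaced by this simulation, and there are no error terms.

Several ingredients come from earlier work.
The random labels on prefixes and the hidden level are from~\cite{Bel}, and our cost of one level per query is the counterpart of the lemma in~\cite{Bel} that $t$ points branch on at most $t-1$ levels.
A cyclic shift of shared noise, which leaves the marginals unchanged, is used by Yoshida~\cite{Yos} in non-adaptive lower bounds on directed acyclic graphs.
Encoding an OR-type problem into monotonicity at constant cost per query goes back to the reduction from set disjointness of Blais et al.~\cite{BBM} for the hypercube.

In Section~\ref{sec:eps}, we extend the bound to $\Omega\bigl(\eps^{-1}\log(\eps\min\{n,r\})\bigr)$.
Together with the above algorithms, this shows that the complexity is $\Theta(\log\min\{n,r\})$ for every fixed $\eps\le1/2$.
Section~\ref{sec:grid} treats hypergrids.  Neither section is needed for Theorem~\ref{thm:main}.

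\section{Preliminaries}

We write $[n]=\{0,1,\dots,n-1\}$.  The digits of a number are listed starting from the most significant one, with leading zeroes kept.
We will use the standard lower bound for the OR function.

\begin{fact}
\label{fact:or}
Suppose a randomised algorithm reads at most $q$ bits of $z\in\{0,1\}^N$, accepts $z=0$ with probability at least $2/3$, and accepts each $z\ne0$ with probability at most $1/3$.  Then $q\ge N/3$.
\end{fact}

\begin{proof}
On the input $0$, some bit is read with probability at most $q/N$.  Setting this bit to $1$ does not affect the runs that do not read it.  So it changes the acceptance probability by at most $q/N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let $h=\lfloor k/2\rfloor$.  We will encode a string $z=z_0\dots z_{h-1}\in\{0,1\}^h$ by a random function that is monotone if $z=0$, and $1/2$-far from monotone otherwise.

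Group the $k$ bits of $x\in[2^k]$ in pairs from the left, obtaining base-$4$ digits $x_0,\dots,x_{h-1}$.  If $k$ is odd, the last bit is ignored.
Let $x_{<i}$ denote the prefix $x_0\dots x_{i-1}$.
A \emph{pad} $a$ consists of one element $a_s\in[4]$ for each string $s$ over $[4]$ of length less than $h$.
We define $f_{z,a}(x)$ by listing its $2h$ digits in base $4$:
\begin{equation}
\label{eqn:f}
f_{z,a}(x)=\bigl(y_0\,x_0\;y_1\,x_1\;\cdots\;y_{h-1}\,x_{h-1}\bigr)_4,
\qquad\text{where}\quad
y_i=y_i(x)=(a_{x_{<i}}-z_ix_i)\bmod4 .
\end{equation}
This number is less than $4^{2h}\le r$.

\begin{clm}
\label{clm:far}
For every pad $a$, the function $f_{z,a}$ is monotone if $z=0$, and $1/2$-far from monotone if $z\ne0$.
\end{clm}

\begin{proof}
Let $z=0$ and $x<x'$.  If $x$ and $x'$ have the same $h$ digits, their values are equal.
Otherwise, $x_j<x'_j$ at the first position $j$ where they differ.
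As $z=0$, the digits $y_0,\dots,y_j$ depend only on $x_{<j}=x'_{<j}$.  So the two values agree up to and including $y_j$, and the next digit gives $f_{z,a}(x)<f_{z,a}(x')$.

Now let $z_j=1$.  Partition the domain into quadruples of points that differ only in the digit $x_j$.
On a quadruple, all the digits preceding $y_j$ in~\eqref{eqn:f} are constant.  As $x_j$ goes through $0,1,2,3$, the digit $y_j$ goes through one of
\[
3,2,1,0;\qquad 2,1,0,3;\qquad 1,0,3,2;\qquad 0,3,2,1.
\]
Thus, the quadruple splits into at most two runs on which $f_{z,a}$ is strictly decreasing.
A monotone function agrees with $f_{z,a}$ on at most one point of each run, hence, on at most half of the domain.
\end{proof}

\begin{clm}
\label{clm:sim}
For every algorithm $\cA$ making at most $q$ queries, there is a randomised algorithm $\cB$ reading at most $q$ bits of $z$ such that, for every $z$ and a uniformly random pad $a$,
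\[
\Pr[\text{$\cB$ accepts $z$}]=\Pr[\text{$\cA$ accepts $f_{z,a}$}].
\]
\end{clm}

The theorem follows at once.  If $\cA$ is a $1/2$-tester, then, by Claim~\ref{clm:far}, the algorithm $\cB$ satisfies the conditions of Fact~\ref{fact:or}, and so $q\ge h/3$.

\begin{proof}[Proof of Claim~\ref{clm:sim}]
Fix $z$ and the coins of $\cA$, and run $\cA$ on $f_{z,a}$.
Condition on the queries and answers so far.  They determine the next query $x$; let us find the distribution of its answer.

Call a string $s$ \emph{used} if it is a prefix of an earlier query.
With $z$ fixed, prescribing the value~\eqref{eqn:f} at a point is the same as prescribing $a_s$ for the $h$ proper prefixes $s$ of that point.
Hence, the conditioning fixes $a_s$ for the used strings $s$, and leaves all other $a_s$ independent and uniform.

In particular, if $x$ is the first query, the digits $y_i(x)$ are independent and uniform.
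If $x$ has the same $h$ digits as an earlier query, the answer is repeated.
Otherwise, take an earlier query $x'$ having the longest common prefix with $x$, and let $j<h$ be the length of this prefix.
Then $x_{<i}=x'_{<i}$ for $i\le j$, and $x_{<i}$ is unused for $i>j$.  By~\eqref{eqn:f},
\[
y_i(x)=
\begin{cases}
y_i(x'), & \text{if $i<j$;}\\
\bigl(y_j(x')+z_j(x'_j-x_j)\bigr)\bmod4, & \text{if $i=j$;}\\
\text{an independent uniform element of $[4]$}, & \text{if $i>j$.}
\end{cases}
\]

These rules do not mention $a$, and they involve at most one bit of $z$, namely $z_j$.
The algorithm $\cB$ runs $\cA$, samples each answer by these rules, and returns the verdict of $\cA$.
Every answer has the correct distribution given the preceding ones, hence, so does the verdict.
\end{proof}

\section{The Case of Smaller $\eps$}
\label{sec:eps}

For smaller $\eps$, we place independent copies of the construction side by side.  This device is from~\cite{Bel}, where it is credited to de Wolf.  In our setting, it merely makes the OR longer.

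\begin{thm}
\label{thm:eps}
Let $m=\min\{n,r\}$ and $32/m\le\eps\le1/2$.  An $\eps$-tester for monotonicity of functions $[n]\to[r]$ must make $\Omega\bigl(\eps^{-1}\log(\eps m)\bigr)$ queries.
\end{thm}

\begin{proof}
With any base $b\ge4$ in place of $4$, formula~\eqref{eqn:f} defines functions $f_{z,a}\colon[b^h]\to[b^{2h}]$.
Both claims hold with the same proofs.  The distance in Claim~\ref{clm:far} becomes $1-2/b$, because $b$ successive residues, taken in descending cyclic order, form at most two decreasing runs.

Given strings $z^t\in\{0,1\}^h$ and independent uniform pads $a^t$ for $t\in[\ell]$, define $F\colon[\ell b^h]\to[\ell b^{2h}]$ by
\begin{equation}
\label{eqn:F}
F(t\,b^h+x)=t\,b^{2h}+f_{z^t,a^t}(x)
\qquad\text{for $t\in[\ell]$ and $x\in[b^h]$.}
\end{equation}
This function is monotone if all $z^t$ are zero, and $(1-2/b)/\ell$-far from monotone otherwise.
As the pads are independent, the rules of Claim~\ref{clm:sim}, applied separately for each $t$, answer a query to $F$ by reading at most one of the $\ell h$ bits.
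By Fact~\ref{fact:or}, telling the two cases apart takes at least $\ell h/3$ queries.

Take $b=8$, $\ell=\lfloor1/(2\eps)\rfloor\ge1$, and $h=\lfloor\log_{64}(2\eps m)\rfloor\ge1$.
Then $\ell\,64^h\le m$, so the values of $F$ lie in $[r]$, and its domain has size $L=\ell\,8^h\le n/8$.
To get a function on $[n]$, repeat each entry of $F$ consecutively $\lfloor n/L\rfloor$ times, and fill the remaining positions at the end with $r-1$.
A query to this function costs at most one query to $F$, and the function is monotone if $F$ is.
It contains disjoint copies of $F$, as subsequences, that cover at least $7/8$ of its domain.
So, if some $z^t\ne0$, its distance from monotone is at least $\frac78\cdot\frac3{4\ell}>\frac1{2\ell}\ge\eps$.
Hence, an $\eps$-tester makes at least $\ell h/3=\Omega\bigl(\eps^{-1}\log(\eps m)\bigr)$ queries.
\end{proof}

\section{The Case of Higher Dimensions}
\label{sec:grid}

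As in~\cite{Bel}, we pass to the hypergrid by distributing the digits among the coordinates.

\begin{thm}
Let $n$ be a power of $4$, $m=\min\{n^d,r\}$, and $8/m\le\eps\le1/2$.  An $\eps$-tester for monotonicity of functions $[n]^d\to[r]$ must make $\Omega\bigl(\eps^{-1}\log(\eps m)\bigr)$ queries.
\end{thm}

\begin{proof}
In~\eqref{eqn:F}, take $b=4$ and $h=\lfloor\log_{16}(2\eps m)\rfloor\ge1$, and let $\ell$ be the largest power of $4$ not exceeding $1/(2\eps)$.  Then $\ell\,16^h\le m$.
Given a point of $[n]^d$, concatenate the base-$4$ representations of its coordinates.  Read $t$ from the first $\log_4\ell$ digits and $x$ from the next $h$ digits, and assign the value $F(t\,4^h+x)\in[r]$ to the point.

The map from the point to $t\,4^h+x$ is monotone, so the resulting function is monotone if all $z^t$ are zero.
Suppose that $z^t_j=1$.  The points with this value of $t$ form a $1/\ell$ fraction of the grid, and they split into quadruples that differ only in the digit $x_j$.
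Only one coordinate varies within a quadruple, so it is a chain in the grid.  By the proof of Claim~\ref{clm:far}, a monotone function agrees with ours on at most two of its points.
The distance from monotone is thus at least $1/(2\ell)\ge\eps$, and an $\eps$-tester again makes at least $\ell h/3=\Omega\bigl(\eps^{-1}\log(\eps m)\bigr)$ queries.
\end{proof}

\end{document}
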